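\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pd}{\operatorname{pd}}

\title[Parafree algebras and finite quotients]{Parafree algebras with the same finite quotients as free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

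\begin{abstract}
We prove that free associative algebras are not determined by their finite-dimensional quotients. Over any nonzero commutative ring, the free algebra of rank two contains infinitely many pairwise non-isomorphic, finitely presented, non-free subalgebras from which every homomorphism to a PI algebra extends uniquely to the whole algebra. Hence the analogues of the questions of Remeslennikov and Grothendieck have negative answers. Subalgebras with this extension property are parafree. In free algebras of larger rank, their homology in degrees at least two can be that of any finite simply connected complex. In particular, the Parafree Conjecture fails for finitely presented augmented algebras. We also show that freeness of such subalgebras is undecidable.
\end{abstract}

\maketitle

\section*{Introduction}

Baumslag \cite{Ba67} called a group \emph{parafree} if it is residually nilpotent and has the same lower central quotients as a free group. He hoped to find among these groups a non-free group of cohomological dimension one. The Stallings--Swan theorem excluded this, but left the question of how much of the homology of a free group is forced by its nilpotent quotients. The Parafree Conjecture and its strong form (see \cite{Coc87}) make two predictions about a finitely generated parafree group $G$:
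\begin{itemize}
\item[] (C1) $H_2(G)=0$;
\item[] (C2) $G$ has cohomological dimension at most $2$.
\end{itemize}

Ivanov and Lopatkin \cite{IL21} carried these notions over to augmented algebras, following the work \cite{IMZ20} on Lie algebras. They refuted (C2) by a finitely presented parafree algebra of infinite cohomological dimension, and left (C1) open for finitely generated algebras. Recently Ionin and Mikhailov \cite{IM26} refuted (C1). The second homology of their associative algebra has infinite rank, so that algebra is not finitely presented.

One might suspect that such examples exist only because nilpotent quotients are too few. In group theory, the natural way to ask for more is to use all finite quotients. Remeslennikov asked whether a finitely generated residually finite group with the same finite quotients as a free group is free \cite[Problem 5.48]{Kou}. Grothendieck \cite{Gr70} asked whether a homomorphism of finitely presented residually finite groups is an isomorphism when it induces an isomorphism of profinite completions. Bridson and Grunewald \cite{BG04} answered the second question negatively, but by M.~Hall's theorem no finitely generated subgroup of a free group gives a counterexample. We show that for associative algebras even the quotients satisfying a polynomial identity determine neither the free algebra nor its homology.

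Fix a nonzero commutative ring $\Bbbk$. We call a homomorphism of $\Bbbk$-algebras $R\to R'$ a \emph{PI-equivalence} if every homomorphism from $R$ to a PI algebra extends uniquely to $R'$. Suppose that the inclusion of a subalgebra $A$ in a free algebra $F$ of finite rank is a PI-equivalence. Then $A$ and $F$ have the same finite-dimensional quotients if $\Bbbk$ is a field, and the same finite quotients if $\Bbbk=\mathbb Z$. Their schemes of $d$-dimensional representations coincide for all $d$, and $A$ is parafree (Lemma~\ref{lem:parafree}).

\begin{maintheorem}\label{thm:A}
The algebra $\Bbbk\langle x,y\rangle$ contains infinitely many pairwise non-isomorphic finitely presented subalgebras $A$ such that
\begin{enumerate}
\item the inclusion $A\subset \Bbbk\langle x,y\rangle$ is a PI-equivalence;
\item $A$ is not a free algebra;
\item $A$ has cohomological dimension one and the same homology as $\Bbbk\langle x,y\rangle$.
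\end{enumerate}
\end{maintheorem}

So both questions have negative answers for free algebras. For instance, the ring $\mathbb Z\langle x,y\rangle$ is not determined by its finite quotients among finitely presented residually finite rings. The next theorem shows that the homology need not be that of a free algebra either.

\begin{maintheorem}\label{thm:B}
Let $Y$ be a finite simply connected simplicial complex of dimension $d\ge1$. There exist a free algebra $F$ of finite rank and a finitely presented subalgebra $A\subset F$ such that the inclusion is a PI-equivalence, $A$ has cohomological dimension at most $d$, and
$$H_n(A)\cong H_n(Y;\Bbbk)\qquad\text{for all } n\ge2 .$$
\end{maintheorem}

For $Y=S^2$ we obtain a finitely presented parafree algebra with $H_2(A)=\Bbbk$. To our knowledge it is the first finitely presented counterexample to (C1) among augmented algebras. The table shows where counterexamples are constructed for each class of augmented algebras.
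\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & freeness & (C1) & (C2)\\
\hline
f.g.\ parafree & \cite{IL21} & \cite{IM26} & \cite{IL21}\\
\hline
f.p.\ parafree & \cite{IL21} & Theorem~\ref{thm:B} & \cite{IL21}\\
\hline
f.p., PI-equivalent to free & Theorem~\ref{thm:A} & Theorem~\ref{thm:B} & Theorem~\ref{thm:B}\\
\hline
\end{tabular}
\end{center}

Umirbaev \cite{Um93} proved that membership in finitely generated subalgebras of a free algebra is undecidable. Our construction gives the following complement.

\begin{maintheorem}\label{thm:C}
Let $\Bbbk$ be a field. No algorithm decides whether finitely many given polynomials with integer coefficients generate $\Bbbk\langle x,y\rangle$, or whether the subalgebra $A$ that they generate is free. This remains true if it is known in advance that $A\subset\Bbbk\langle x,y\rangle$ is a PI-equivalence.
\end{maintheorem}

The algebras in Theorem~\ref{thm:A} are easy to describe. We map $\Bbbk\langle x,y\rangle$ onto a matrix algebra over an algebra without PI quotients, and take the preimage of the block triangular matrices. Hiding a modification in a quotient that finite quotients cannot see is an idea of Platonov and Tavgen \cite{PT86}. The preimage is an idealizer in the sense of Robson \cite{Ro72}, and our proof that it is finitely presented is an analogue of the 1-2-3 theorem of \cite{BBMS00}. For Theorem~\ref{thm:B} we start from the incidence algebra of the face poset of $Y$. Along each arrow we attach a two-object version of the idealizer, which forces the arrow to become invertible in PI quotients without making it invertible. Higher homology is obtained by inverting arrows of a finite-dimensional algebra in \cite{NRS04}, and monoids built from posets in a related way appear in \cite{DW17}.

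The method is specific to associative algebras. It gives no information about the corresponding questions for groups or Lie algebras.

\section{PI-equivalences}

\subsection{Preliminaries}
Algebras are associative $\Bbbk$-algebras with unit, homomorphisms preserve the unit, and $\otimes=\otimes_\Bbbk$. Matrix units are denoted by $E_{ij}$.

For an augmented algebra $A$ we write $I(A)$ for the augmentation ideal and put $H_n(A)=\Tor_n^A(\Bbbk,\Bbbk)$. The cohomological dimension of $A$ is the projective dimension $\pd_A\Bbbk$. We argue with left modules; the arguments for right modules are symmetric. A free algebra is augmented by sending its generators to $0$, and its subalgebras inherit this augmentation. Following \cite{IL21}, a morphism $A\to B$ of augmented algebras is a \emph{paraequivalence} if it induces isomorphisms $A/I(A)^n\cong B/I(B)^n$ for all $n$. The algebra $A$ is \emph{parafree} if $\bigcap_n I(A)^n=0$ and $A$ receives a paraequivalence from a free algebra of finite rank.

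A \emph{PI algebra} is an algebra satisfying a multilinear identity in which some coefficient is $1$. We use the following standard facts \cite{Row80}. An algebra that is finitely generated as a module over a commutative ring is PI. If $C$ is PI, then so are its subalgebras, its quotients, its corners $eCe$ and the algebras $M_n(C)$. A simple PI algebra is finite-dimensional over its centre.

We also use Cohn's theorem that right ideals of a free algebra over a field are free modules \cite{Co06}. It implies that such an algebra $F$ has no idempotent ideals other than $0$ and $F$. Indeed, if $\fb=\fb^2\neq0$, express an element of a basis of $\fb$ in that basis with coefficients in $\fb$; this gives $1\in\fb$.

\subsection{PI-equivalences and parafree algebras}

\begin{definition}
A homomorphism $R\to R'$ is a \emph{PI-equivalence} if the map ${\rm Hom}(R',C)\to{\rm Hom}(R,C)$ is bijective for every PI algebra $C$.
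\end{definition}

A multiplicative linear map $\psi\colon R\to C$ is a homomorphism to the corner $\psi(1)C\psi(1)$. Hence such maps also extend uniquely along a PI-equivalence. In particular, if $R\to R'$ is a PI-equivalence, then so is $R\times S\to R'\times S$ for any algebra $S$.

\begin{lemma}\label{lem:parafree}
Let $F=\Bbbk\langle X\rangle$ with $X$ finite, and let $A\subset F$ be a subalgebra whose inclusion is a PI-equivalence.
\begin{enumerate}
\item The map $J\mapsto J\cap A$ is a bijection between the ideals of $F$ and of $A$ whose quotients are PI, and $A/(J\cap A)\cong F/J$ for these ideals.
\item $A$ is parafree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F/J$ be PI and let $C$ be the image of $A$ in it. The map $A\to C$ extends to $F\to C$. By uniqueness this extension is the projection, so $C=F/J$. Conversely, a surjection from $A$ onto a PI algebra extends to a unique surjection from $F$.

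(2) The algebras $A/I(A)^n$ and $F/I(F)^n$ are PI, since every product of $n$ commutators vanishes in them. Extend the projection to a map $F\to A/I(A)^n$. It preserves the augmentation, by uniqueness for $C=\Bbbk$, so it factors through $F/I(F)^n$. This gives a left inverse to the natural map $A/I(A)^n\to F/I(F)^n$, which is surjective by (1). Thus $A\to F$ is a paraequivalence.

For $x\in X$ choose $a_x\in I(A)$ congruent to $x$ modulo $I(F)^2$. The composite of the map $F\to A$, $x\mapsto a_x$, with the inclusion is the identity on the associated graded algebra. Hence $F\to A$ is a paraequivalence. Finally, $\bigcap_nI(A)^n\subset\bigcap_nI(F)^n=0$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $R\subset R'$ be a subalgebra containing an ideal $\fa$ of $R'$. If $R/\fa$ has no nonzero PI quotient, then the inclusion is a PI-equivalence.
\end{lemma}

\begin{proof}
Let $\varphi\colon R\to C$ with $C$ a PI algebra. The algebra $\varphi(R)/\varphi(\fa)$ is a PI quotient of $R/\fa$, so $\varphi(a)=1$ for some $a\in\fa$. Any extension $\varphi'$ must satisfy $\varphi'(f)=\varphi(fa)$. Define $\varphi'$ by this formula; it agrees with $\varphi$ on $R$. Since $\varphi(af)=\varphi(afa)=\varphi(fa)$, we have
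$$\varphi'(fg)=\varphi(afga)=\varphi(af)\varphi(ga)=\varphi'(f)\varphi'(g).\qedhere$$
\end{proof}

\subsection{Full idempotents}
An idempotent $e\in R$ is \emph{full} if $ReR=R$. In this case Morita theory says that multiplication by $e$ is an equivalence between $R$-modules and $eRe$-modules, on either side, and that it preserves $\Tor$. It also says that the product map $Re\otimes_{eRe}eR\to R$ is bijective. A full idempotent of $R$ lying in a corner of $R$ is full in that corner.

Part (1) of the next lemma is known \cite{AAZ20}. We prove both parts at once.

\begin{lemma}\label{lem:morita}
Let $e\in R$ be a full idempotent.
\begin{enumerate}
\item $R$ is finitely presented if and only if $eRe$ is finitely presented.
\item If $f\colon R\to R'$ is a PI-equivalence, then so is $eRe\to f(e)R'f(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1=\sum_{i=1}^na_ib_i$, where $a_1=b_1=e$, and $a_i\in(1-e)Re$ and $b_i\in eR(1-e)$ for $i\geq2$. The map $\theta(r)=(b_ira_j)_{i,j}$ is an isomorphism of $R$ onto the corner of $M_n(eRe)$ given by $\theta(1)$. The idempotent $\theta(1)$ is full because $\theta(e)=E_{11}$.

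We claim that homomorphisms $\varphi\colon eRe\to C$ correspond bijectively, by $\psi=M_n(\varphi)\theta$, to the multiplicative linear maps $\psi\colon R\to M_n(C)$ such that
\begin{equation}\label{eq:psi}
\psi(e)=E_{11},\qquad \psi(a_j)=\psi(1)E_{j1},\qquad \psi(b_i)=E_{1i}\psi(1).
\end{equation}
The map $\theta$ satisfies \eqref{eq:psi}, so $M_n(\varphi)\theta$ does too. Conversely, given $\psi$, define $\varphi$ by $\psi(r)=\varphi(r)E_{11}$ for $r\in eRe$. Then for all $r\in R$ we have
$$\varphi(b_ira_j)E_{11}=E_{1i}\psi(r)E_{j1}=\psi(r)_{ij}E_{11}.$$
This proves the claim.

If $R$ is finitely presented, then $\psi$ is specified by finitely many matrix entries subject to finitely many polynomial equations. By the claim, these form a presentation of $eRe$. If $eRe$ is finitely presented, then so is $M_n(eRe)$, and hence so is its full corner $R$. This proves (1).

For (2), apply the claim also to $R'$, using $f(a_i)$ and $f(b_i)$. If $C$ is PI, then every $\psi$ extends uniquely to $R'$, and the conditions \eqref{eq:psi} involve only elements of $R$.
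\end{proof}

\section{Idealizers in the free algebra of rank two}\label{sec:idealizers}

\subsection{The construction}
In this section $F=\Bbbk\langle x,y\rangle$. Let $\Lambda$ be a finitely presented algebra with generators $q_1,\dots,q_k$, where $k\ge1$, and assume that $\Lambda$ has no nonzero PI quotient. Put $N=k+2$ and $Q=M_N(\Lambda)$. Define $\pi\colon F\to Q$ by
$$\pi(x)=\sum_{i=1}^{N-1}E_{i,i+1},\qquad \pi(y)=E_{N1}+\sum_{i=1}^kq_iE_{i+1,i+1}.$$
Then $\pi(x^{N-1}y)=E_{11}$ and $\pi(yx^{N-1}y)=E_{N1}$. So the monomials $\tilde E_{ij}=x^{N-i}yx^{N-1}yx^{j-1}$ satisfy
\begin{equation}\label{eq:lifts}
\pi(\tilde E_{ij})=E_{ij},\qquad \pi\Big(\sum_{j}\tilde E_{j,i+1}\,y\,\tilde E_{i+1,j}\Big)=q_i\cdot 1 .
\end{equation}
Hence $\pi$ is surjective. Its kernel $\fa$ is a finitely generated ideal, since $Q$ is finitely presented.

For idempotents $p,p'\in Q$ set
$$G(p,p')=\{f\in F\mid (1-p)\pi(f)p'=0\}.$$
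We have $1\in G(p,p)$ and $G(p,p')G(p',p'')\subset G(p,p'')$. So a list of idempotents $p_1,\dots,p_m$ defines a subalgebra $G[p_1,\dots,p_m]\subset M_m(F)$, consisting of the matrices whose $(i,j)$ entry lies in $G(p_i,p_j)$. For example,
$$G[1,0]=\begin{pmatrix}F&F\\ \fa&F\end{pmatrix}.$$
From now on $p_1=E_{11}+E_{22}$ and $p_2=E_{11}$. The two algebras we need are
$$A=G(p_1,p_1)\subset F,\qquad G=G[p_1,p_2]\subset M_2(F).$$
Thus $A$ is the preimage of the block upper triangular matrices with diagonal blocks of sizes $2$ and $N-2$. The algebras $A$, $G$ and $G[1,0]$ are corners of $\mathcal G=G[1,0,p_1,p_2]$. We denote the four diagonal matrix units of $\mathcal G$ by $\epsilon_1,\epsilon_0,\epsilon_{p_1},\epsilon_{p_2}$.

\begin{lemma}\label{lem:full}
The idempotents $\epsilon_1+\epsilon_0$, $\epsilon_{p_1}$ and $\epsilon_{p_2}$ are full in $\mathcal G$. In particular, both diagonal matrix units of $G$ are full in $G$.
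\end{lemma}

\begin{proof}
Let $p\in\{p_1,p_2\}$. We have $G(1,p)=G(p,0)=F$, while
$$G(p,1)=\pi^{-1}(pQ),\qquad G(0,p)=\pi^{-1}(Q(1-p)).$$
A lift of $p$ lies in $G(p,1)$, and $1$ minus this lift lies in $G(0,p)$. Hence
$$1\in G(p,1)G(1,p)+G(p,0)G(0,p),$$
and $\epsilon_p$ lies in the ideal generated by $\epsilon_1+\epsilon_0$. So $\epsilon_1+\epsilon_0$ is full.

Both $G(1,p)G(p,1)$ and $G(0,p)G(p,0)$ are ideals of $F$ containing $\fa$. Their images are $QpQ=Q$ and $Q(1-p)Q=Q$, so both equal $F$. Therefore the ideal generated by $\epsilon_p$ contains $\epsilon_1$ and $\epsilon_0$.
\end{proof}

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item The inclusions $A\subset F$ and $G\subset M_2(F)$ are PI-equivalences.
\item $\pd_A\Bbbk\le1$ and $H_n(A)\cong H_n(F)$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\fa\subset A$ and $M_2(\fa)\subset G$. Scalar matrices with entries in $\Lambda$ commute with $p_1$ and $p_2$. So $A/\fa$ and $G/M_2(\fa)$ both receive a homomorphism from $\Lambda$, and hence have no nonzero PI quotient. Apply Lemma~\ref{lem:criterion}.

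(2) By Lemma~\ref{lem:full}, the left $A$-module $F=G(p_1,0)=\epsilon_{p_1}\mathcal G\epsilon_0$ is projective. So is the right $A$-module $F=G(1,p_1)$. Moreover, multiplication gives an isomorphism
$$F\otimes_AF=G(1,p_1)\otimes_AG(p_1,0)\cong G(1,0)=F.$$
It follows that tensor products of $F$-modules over $A$ and over $F$ agree. The free resolution $0\to F^2\to F\to\Bbbk\to0$ is a projective resolution over $A$, and both assertions follow.
\end{proof}

\begin{proposition}\label{prop:idempotent}
Let $\Bbbk$ be a field and $\Lambda\ne0$. Then $\fm=\pi^{-1}(p_1Q)$ is a nonzero idempotent ideal of $A$ with $A/\fm\cong M_{N-2}(\Lambda)$. In particular, $A$ is not free. Every nonzero idempotent ideal of $A$ contains $\fa^2$.
\end{proposition}

\begin{proof}
The ideal $\fm$ is the kernel of the map from $A$ onto the lower diagonal block. It is a right ideal of $F$, and $F\fm=F$ by the proof of Lemma~\ref{lem:full}. Hence $\fm\neq0$ and $\fm^2=\fm F\fm=\fm F=\fm$. A free algebra has no such proper ideal.

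If $\fb$ is a nonzero idempotent ideal of $A$, then $F\fb F$ is a nonzero idempotent ideal of $F$, so $F\fb F=F$. Thus $\fa^2=\fa F\fb F\fa=\fa\fb\fa\subset\fb$.
\end{proof}

\subsection{Finite presentation}
Consider the Leavitt algebra
$$L=\Bbbk\langle s_1,s_2,t_1,t_2\mid t_is_j=\delta_{ij},\ s_1t_1+s_2t_2=1\rangle .$$
Its relations form a Gr\"obner--Shirshov basis with leading words $t_is_j$ and $s_2t_2$. So $L$ is a free $\Bbbk$-module with a basis containing $1$. If $\Bbbk$ is a field, then $L$ is simple \cite{Le65}.

The algebra $L$ has no nonzero PI quotient. Otherwise it would have a simple quotient that is finite-dimensional over its centre. There $t_1s_1=1$ implies $s_1t_1=1$, so $t_2=t_2s_1t_1=0$, which contradicts $t_2s_2=1$.

In this subsection $\Lambda=L^r$ is a direct product of $r\ge1$ copies of $L$, with any finite generating set. It receives a homomorphism from $L$, so it has no nonzero PI quotient.

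\begin{lemma}\label{lem:conormal}
The $Q$-bimodule $\fa/\fa^2$ is a direct summand of a free bimodule, and the product map $\fa\otimes_F\fa\to\fa$ is injective.
\end{lemma}

\begin{proof}
We first construct a homomorphism $\sigma\colon Q\to F/\fa^2$ that is a section of the projection. Matrix units and orthogonal idempotents lift modulo nilpotent ideals. So it suffices to split a surjection $B\to L$ with square-zero kernel. Lift the row $s=(s_1,s_2)$ and the column $t=(t_1,t_2)^\top$ to $B$. Then $ts$ and $st$ are invertible, so $s$ has a two-sided inverse. This inverse lifts $t$, which gives the splitting.

Let $V=\Bbbk x\oplus\Bbbk y$. The map $f\mapsto f-\sigma\pi(f)$ is a derivation $F\to\fa/\fa^2$. Since $F$ is free, it factors as the derivation $d\colon F\to Q\otimes V\otimes Q$, given by $dv=1\otimes v\otimes1$ for $v\in V$, followed by a bimodule map. The restriction of $d$ to $\fa$ induces a bimodule map $\fa/\fa^2\to Q\otimes V\otimes Q$, and we have just found a left inverse to it.

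The kernel of the product map is $\Tor^F_1(Q,\fa)=\Tor_2^F(Q,Q)$. This vanishes because $Q$ is $\Bbbk$-free and so has the free resolution $0\to Q\otimes V\otimes F\to Q\otimes F\to Q\to0$.
\end{proof}

\begin{proposition}\label{prop:fp}
For $\Lambda=L^r$ the algebras $A$ and $G$ are finitely presented.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:morita} and~\ref{lem:full} it suffices to treat $G[1,0]$. Let $\rho_1,\dots,\rho_m$ generate the ideal $\fa$. Define $\Theta$ by generators $x,y,e_1,e_2,g,z_1,\dots,z_m$ and the following finitely many relations:
\begin{itemize}
\item $e_1,e_2$ are orthogonal idempotents with sum $1$;
\item $g=e_1ge_2$ and $z_i=e_2z_ie_1$;
\item $x$ and $y$ commute with $e_1$, $e_2$ and $g$;
\item $gz_i=\rho_ie_1$ and $z_ig=\rho_ie_2$.
\end{itemize}
Put $M=\sum_iFz_iF$. The relations show that
$$\Theta=Fe_1\oplus Fe_2\oplus Fg\oplus M.$$
There is a surjection $\Theta\to G[1,0]$ that sends $x,y$ to scalar matrices, $e_i$ to $E_{ii}$, $g$ to $E_{12}$ and $z_i$ to $\rho_iE_{21}$. It is injective on the first three summands. So its kernel is the kernel $K$ of the induced surjection of $F$-bimodules $\partial\colon M\to\fa$. We must show that the bimodule $K$ is finitely generated.

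For $u,u'\in M$ we have $gu=\partial(u)e_1$ and $ug=\partial(u)e_2$. Hence
$$u\,\partial(u')=ugu'=\partial(u)\,u'.$$
This gives $K\fa=0$ and $M\fa=\fa M$. Since $K\fa=0$, the product map $M\otimes_F\fa\to M$ factors through $\fa\otimes_F\fa$. The composite $\fa\otimes_F\fa\to M\to\fa$ is injective by Lemma~\ref{lem:conormal}. Therefore $\partial$ maps $M\fa$ isomorphically onto $\fa^2$, and we obtain an exact sequence of $Q$-bimodules
$$0\longrightarrow K\longrightarrow M/M\fa\longrightarrow\fa/\fa^2\longrightarrow0 .$$
It splits by Lemma~\ref{lem:conormal}. The middle term is generated by the $z_i$, so $K$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A_r$ be the algebra $A$ for $\Lambda=L^r$. By Propositions~\ref{prop:basic} and~\ref{prop:fp}, it is finitely presented and satisfies (1) and (3). The cohomological dimension is not $0$, because $H_1(A_r)=\Bbbk^2$.

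The algebra $A_r$ is the kernel of a split surjection of $\Bbbk$-modules $F\to(1-p_1)Qp_1$. So its construction commutes with passage to a residue field of $\Bbbk$, and for the remaining assertions we may assume that $\Bbbk$ is a field. By Proposition~\ref{prop:idempotent}, $A_r$ is not free.

Let $n_r$ be the number of maximal ideals of $A_r$ that contain a nonzero idempotent ideal. Since $L$ is simple, $r$ maximal ideals contain $\fm$. On the other hand, every ideal counted by $n_r$ contains $\fa^2$, and therefore contains $\fa$. The algebra $A_r/\fa$ is a nilpotent extension of $M_2(L)^r\times M_{N-2}(L)^r$, so it has $2r$ maximal ideals. Thus $r\le n_r\le2r$, and the $A_r$ fall into infinitely many isomorphism classes.
\end{proof}

\section{Amalgamated free products}

We recall the structure of amalgamated free products in the form needed below. Lemma~\ref{lem:amalgam} goes back to Cohn \cite{Co59} and Waldhausen \cite{Wa78}.

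\begin{definition}
An inclusion of algebras $T\subset R$ is \emph{strongly split} if $R=T\oplus B$ for a $T$-subbimodule $B$ that is projective both as a left and as a right $T$-module.
\end{definition}

A composite of strongly split inclusions is strongly split.

\begin{lemma}\label{lem:amalgam}
Let $T\subset R_1$ and $T\subset R_2$ be strongly split. Put $R=R_1*_TR_2$ and $\bar R_i=R_i/T$.
\begin{enumerate}
\item Let $R^{(0)}=T$, and for $n\geq 1$ let $R^{(n)}$ be the span of all products of at most $n$ elements of $R_1\cup R_2$. Then multiplication induces an isomorphism
$$\bigoplus\bar R_{i_1}\otimes_T\dots\otimes_T\bar R_{i_n}\cong R^{(n)}/R^{(n-1)},$$
where the sum is over the two alternating sequences $i_1,\dots,i_n$.
\item The maps $R_i\to R$ are strongly split inclusions.
\item For every left $R$-module $M$ there is an exact sequence
$$0\to R\otimes_TM\to(R\otimes_{R_1}M)\oplus(R\otimes_{R_2}M)\to M\to0 .$$
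\end{enumerate}
\end{lemma}

\begin{proof}
Write $R_i=T\oplus B_i$. By a \emph{word} we mean a product $B_{i_1}\otimes_T\dots\otimes_TB_{i_n}$ with alternating indices; the empty word is $T$. Let $\mathcal W$ be the direct sum of all words. For each $i$, it is the $R_i$-module induced from the sum of the words not beginning with $B_i$. The two actions agree on $T$, so $\mathcal W$ is an $R$-module. The product map $\mathcal W\to R$ is surjective, and $r\mapsto r\cdot1$ is a left inverse to it. Thus $R=\mathcal W$, which gives (1).

A complement to $R_1$ in $R$ is the sum of the bimodules $R_1\otimes_TW\otimes_TR_1$, where $W$ runs over the words beginning and ending with $B_2$. These are projective on both sides. The same holds for $R_2$, which gives (2).

For (3), note that $R\otimes_{R_i}M$ is the sum of the modules $W\otimes_TM$ over the words $W$ not ending with $B_i$. A nonempty word occurs for exactly one value of $i$, and the empty word occurs for both. Filter by length. The map $r\otimes u\mapsto(r\otimes u,-r\otimes u)$ is bijective on the graded pieces of positive length. In length zero it is the antidiagonal $M\to M\oplus M$. This proves exactness.
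\end{proof}

\begin{lemma}\label{lem:embedding}
In the situation of Lemma~\ref{lem:amalgam}, let $T'\subset R_1'$ and $T'\subset R_2'$ also be strongly split, and let $T\subset T'$ and $R_i\subset R_i'$ be compatible inclusions. Suppose that the maps $\bar R_i\otimes_TT'\to\bar R_i'=R_i'/T'$ are injective. Then the map $R_1*_TR_2\to R_1'*_{T'}R_2'$ is injective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:amalgam}(1), it suffices to show that each map
$$W=\bar R_{i_1}\otimes_T\dots\otimes_T\bar R_{i_n}\longrightarrow W'=\bar R'_{i_1}\otimes_{T'}\dots\otimes_{T'}\bar R'_{i_n}$$
is injective. For $n=0$ this is the inclusion $T\subset T'$. If $W\to W'$ is injective, then so are both maps in
$$\bar R_i\otimes_TW\longrightarrow\bar R_i\otimes_TW'=(\bar R_i\otimes_TT')\otimes_{T'}W'\longrightarrow\bar R_i'\otimes_{T'}W',$$
because $\bar R_i$ is projective over $T$ and $W'$ is projective over $T'$. The lemma follows by induction.
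\end{proof}

\section{The main example}

In this section $A$ and $G$ are the algebras of Section~\ref{sec:idealizers} for $\Lambda=L$, with generators $s_1,s_2,t_1,t_2$. Since $(1-p_1)p_2=0$, the algebra $G$ contains the algebra $U$ of upper triangular $2\times2$ matrices over $\Bbbk$.

Let $P$ be a finite poset with at least two elements whose order complex $|P|$ is simply connected. We write $M_P(R)$ for the algebra of matrices over $R$ indexed by $P$. The incidence algebra $\Gamma_0\subset M_P(\Bbbk)$ is spanned by the $E_{vw}$ with $v\le w$. Let $D\subset\Gamma_0$ be the diagonal subalgebra.

Enumerate all pairs $v<w$ as $v_j<w_j$, where $1\le j\le m$. Put $S=\Bbbk^{|P|-2}$; in this formula $|P|$ is the number of elements of $P$. Define
\begin{align*}
T_j&=D\oplus\Bbbk E_{v_jw_j}\cong U\times S, & G_j&=G\times S,\\
T_j'&=T_j\oplus\Bbbk E_{w_jv_j}\cong M_2(\Bbbk)\times S, & G_j'&=M_2(F)\times S.
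\end{align*}
Here the first row and column of a $2\times2$ matrix correspond to $v_j$, and the second to $w_j$. Set
$$\Gamma_j=\Gamma_{j-1}*_{T_j}G_j,\qquad \Gamma=\Gamma_m .$$
By Proposition~\ref{prop:fp}, $\Gamma$ is finitely presented.

Let $F_j=F*\dots*F$ be the free algebra of rank $2j$, with $F_0=\Bbbk$. The universal properties give
\begin{equation}\label{eq:matrix}
M_P(F_{j-1})*_{T_j'}G_j'\cong M_P(F_j).
\end{equation}
Indeed, a homomorphism from either side to an algebra $C$ amounts to a decomposition $C=M_P(C_0)$ together with homomorphisms $F_{j-1}\to C_0$ and $F\to C_0$. By induction we obtain maps $\Gamma_j\to M_P(F_j)$.

\begin{lemma}\label{lem:split}
The inclusions $T_j\subset G_j$, $T_j\subset\Gamma_{j-1}$, $T_j'\subset G_j'$ and $T_j'\subset M_P(F_{j-1})$ are strongly split.
\end{lemma}

\begin{proof}
Write $v=v_j$ and $w=w_j$. A right $T_j$-module $M$ is projective if it is $\Bbbk$-projective and right multiplication by $E_{vw}$ is a $\Bbbk$-split injection $ME_{vv}\to ME_{ww}$. There is a symmetric criterion for left modules.

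Fix a $\Bbbk$-basis $\mathcal B$ of $L$ containing $1$. For $f\in F$ let $\lambda(f)$ be the coefficient of $1$ in the $(2,2)$ entry of $\pi(f)$. Then $\lambda(1)=1$, and $\lambda$ vanishes on $G(p_2,p_1)$. So $G=U\oplus B$, where $B$ is the $U$-subbimodule with entries $B_{ab}=G(p_a,p_b)\cap\Ker\lambda$. Each $B_{ab}$ is the preimage under $\pi$ of the span of a subset of the basis $\{\beta E_{ik}\mid\beta\in\mathcal B\}$ of $Q$. Hence the $B_{ab}$ are $\Bbbk$-projective, and the inclusions $B_{a1}\subset B_{a2}$ and $B_{2b}\subset B_{1b}$ are $\Bbbk$-split. By the criterion, $T_j\subset G_j$ is strongly split.

The matrix units of $\Gamma_0$ outside $T_j$ span a $T_j$-subbimodule complementary to $T_j$. It satisfies the criterion on both sides, so $T_j\subset\Gamma_0$ is strongly split. By induction and Lemma~\ref{lem:amalgam}(2), the inclusion $\Gamma_0\subset\Gamma_{j-1}$ is strongly split. Hence so is $T_j\subset\Gamma_{j-1}$.

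For the last two inclusions, take as a complement the matrices whose entries in the positions occupied by $T_j'$ have zero constant term. This is a $\Bbbk$-free subbimodule. It is projective on both sides, because $T_j'$ is a product of matrix algebras over $\Bbbk$.
\end{proof}

\begin{proposition}\label{prop:injective}
The map $\Gamma\to M_P(F_m)$ is injective.
\end{proposition}

\begin{proof}
Assume that $\Gamma_{j-1}\subset M_P(F_{j-1})$, and drop the index $j$ from $T_j,T_j',v_j,w_j$. Let $R\subset R'$ be either $\Gamma_{j-1}\subset M_P(F_{j-1})$ or $G_j\subset G_j'$. By \eqref{eq:matrix} and Lemmas~\ref{lem:embedding} and~\ref{lem:split}, it suffices to check that
$$(R/T)\otimes_TT'\longrightarrow R'/T'$$
is injective. We check this after right multiplication by each $E_{uu}$.

For $u\ne v$ we have $T'E_{uu}=TE_{uu}$. The map becomes $RE_{uu}/TE_{uu}\to R'E_{uu}/TE_{uu}$, which is injective. On both sides, right multiplication by $E_{vw}$ identifies the component $u=v$ with the component $u=w$. So the map is injective on that component too.
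\end{proof}

\begin{proposition}\label{prop:PI}
The inclusion $\Gamma\subset M_P(F_m)$ is a PI-equivalence.
\end{proposition}

\begin{proof}
Let $\varphi\colon\Gamma\to C$ with $C$ a PI algebra. By Proposition~\ref{prop:basic}, its restriction to $G_j$ has a unique extension $\varphi_j\colon G_j'\to C$. As $P$ is connected, the algebras $G_j'$ generate $M_P(F_m)$. So $\varphi$ has at most one extension.

Put $c_{vw}=\varphi(E_{vw})$ for $v\le w$, and put $c_{w_jv_j}=\varphi_j(E_{w_jv_j})$. Then $c_{uv}c_{vu}=c_{uu}$ whenever $u$ and $v$ are comparable, and $c_{uv}c_{vw}=c_{uw}$ whenever $u<v<w$. Therefore the product of the elements $c_{uv}$ along an edge path in the order complex depends only on the homotopy class of the path. Since the complex is simply connected, it depends only on the endpoints.

These products form a complete system of matrix units in $C$, which identifies $C$ with $M_P(C_0)$ for some algebra $C_0$. The map $\varphi_j$ sends the matrix units of $T_j'$ to the corresponding members of this system. So it is induced by a homomorphism $F\to C_0$. Together these homomorphisms give $F_m\to C_0$. The resulting map $M_P(F_m)\to C$ agrees with $\varphi$ on $\Gamma_0$ and on every $G_j$, and hence on $\Gamma$.
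\end{proof}

Let $M$ and $M'$ be the modules of rows and of columns over $M_P(\Bbbk)$. We regard them as $\Gamma$-modules through the augmentation of $F_m$.

\begin{proposition}\label{prop:homology}
For $n\ge2$ the module $\Tor_n^\Gamma(M,M')$ is isomorphic to the $n$-th homology of the order complex of $P$ with coefficients in $\Bbbk$. If this complex has dimension $d$, then $\pd_\Gamma M'\le d$.
\end{proposition}

\begin{proof}
The normalized bar resolution of $M'$ over $\Gamma_0$ relative to $D$ has terms
$$\Gamma_0\otimes_D(\Gamma_0/D)^{\otimes_Dn}\otimes_DM'.$$
These are projective, and they vanish for $n>d$. Applying $M\otimes_{\Gamma_0}-$ gives the complex with basis the chains $u_0<\dots<u_n$, which is the simplicial chain complex of the order complex. So both assertions hold for $\Gamma_0$.

Over $T_j$ the module $M'=\bigoplus_{u\ne v_j}T_jE_{uu}$ is projective. Over $G_j=G\times S$ it is the sum of the projective module $S$ and the $G$-module $\Bbbk^2$. The first diagonal matrix unit of $G$ is full by Lemma~\ref{lem:full}, and its corner is $A$. The corresponding Morita equivalence takes $\Bbbk^2$ to the trivial $A$-module. Hence Proposition~\ref{prop:basic} gives $\pd_{G_j}M'\le1$.

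Now consider the exact sequence of Lemma~\ref{lem:amalgam}(3):
$$0\to\Gamma_j\otimes_{T_j}M'\to(\Gamma_j\otimes_{\Gamma_{j-1}}M')\oplus(\Gamma_j\otimes_{G_j}M')\to M'\to0 .$$
Its left term is projective. The algebra $\Gamma_j$ is projective over $\Gamma_{j-1}$ and over $G_j$, so induction from these subalgebras preserves projective resolutions. It follows that $\pd_{\Gamma_j}M'\le\max(1,\pd_{\Gamma_{j-1}}M')$, and that
$$\Tor_n^{\Gamma_j}(M,M')\cong\Tor_n^{\Gamma_{j-1}}(M,M')\qquad\text{for } n\ge2 .$$
Since $d\geq1$, the proposition follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $P$ be the face poset of $Y$, so that its order complex is the barycentric subdivision of $Y$. By Lemma~\ref{lem:full}, the idempotents $E_{v_jv_j}$ and $E_{w_jw_j}$ generate the same ideal of $G_j$, and hence of $\Gamma$. Since $P$ is connected, every $E_{vv}$ is full in $\Gamma$.

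Fix $v\in P$ and put $A_P=E_{vv}\Gamma E_{vv}$. By Proposition~\ref{prop:injective}, this is a subalgebra of $F_m$. By Lemma~\ref{lem:morita} and Proposition~\ref{prop:PI}, it is finitely presented and its inclusion is a PI-equivalence. The modules $ME_{vv}$ and $E_{vv}M'$ are the trivial $A_P$-modules. So Proposition~\ref{prop:homology} gives the homology and the bound on the cohomological dimension.
\end{proof}

\begin{example}
The proof works for any finite poset with at least two elements and simply connected order complex. Take three levels of two elements each, every element being smaller than all elements of higher levels. The order complex is the boundary of an octahedron, and $m=12$. We obtain a finitely presented subalgebra of the free algebra of rank $24$ that has the same PI quotients as that free algebra. It is parafree, has cohomological dimension $2$, and satisfies $H_2(A_P)\cong\Bbbk$.
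\end{example}

\section{Recognition of free subalgebras}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $H$ be a finitely presented group with unsolvable word problem. For a word $w$ in its generators put
$$\Lambda_w=\big(\Bbbk H*\Bbbk\langle s_1,s_2,t_1,t_2\rangle\big)\big/\big(t_i(w-1)s_j-\delta_{ij}\big).$$
If $w=1$ in $H$, then $\Lambda_w=0$.

Suppose that $w\ne1$, and let $V$ be a direct sum of countably many copies of $\Bbbk H$. Then $w-1$ has infinite rank on $V$. So there is a linear map $(s_1,s_2)\colon V^2\to V$ whose composite with $w-1$ is injective. Taking $(t_1,t_2)^\top$ to be a left inverse of this composite makes $V$ a $\Lambda_w$-module. Thus $\Lambda_w\ne0$.

In either case $\Lambda_w$ has no nonzero PI quotient. The argument given for $L$ applies, with $(w-1)s_j$ in place of $s_j$. Let $A_w\subset F=\Bbbk\langle x,y\rangle$ be the algebra $A$ of Section~\ref{sec:idealizers} for $\Lambda=\Lambda_w$. Its inclusion is a PI-equivalence by Proposition~\ref{prop:basic}. If $w=1$, then $A_w=F$. Otherwise $A_w$ is not free, by Proposition~\ref{prop:idempotent}. It remains to compute from $w$ a finite set of generators of $A_w$ with integer coefficients.

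Using \eqref{eq:lifts}, Tietze transformations turn the standard presentation of $M_N(\Lambda_w)$ into one on the generators $x,y$. This yields generators $\rho_l$ of the ideal $\fa$ with integer coefficients. Put
$$\tilde p=\tilde E_{11}+\tilde E_{22},\qquad \fm=\tilde pF+\fa,\qquad \fn=F(1-\tilde p)+\fa,$$
so that $A_w=\fm+\fn$. The elements $1-\sum_i\tilde E_{i1}\tilde E_{1i}$ and $1-\sum_i\tilde E_{iN}\tilde E_{Ni}$ lie in $\fa$. Since $\tilde E_{1i}\in\fm$ and $\tilde E_{iN}\in\fn$, we get explicit finite expressions
$$1=\sum_iu_im_i=\sum_jn_jv_j,\qquad m_i\in\fm,\quad n_j\in\fn .$$
Let $A'$ be the subalgebra generated by the elements
$$m_i,\quad \tilde pu_i,\quad m_izu_{i'},\quad n_j,\quad v_j(1-\tilde p),\quad v_jzn_{j'},\quad v_j\rho_lu_i,$$
where $z\in\{1,x,y\}$. All of them lie in $\fm$ or $\fn$, so $A'\subset A_w$.

Inserting $\sum_iu_im_i$ before and after each letter of a monomial shows that $A'$ contains $\tilde pF$ and every $m_iF$. In the same way it contains $F(1-\tilde p)$ and every $Fn_j$. Finally, for $f,f'\in F$ we have
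$$f\rho_lf'=\sum_{i,j}(fn_j)(v_j\rho_lu_i)(m_if')\in A',$$
so $\fa\subset A'$. Hence $A'=A_w$. An algorithm for either problem in the theorem would therefore solve the word problem in $H$.
\end{proof}

\end{document}
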